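\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bx}{\mathbf{x}}

\title[The statistical form of a conjecture of Lang]{A short proof of the statistical form of Lang's conjecture on the canonical height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11D45, 11G05, 11G50}

\begin{document}

\begin{abstract}
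Le Boudec proved that, for any $c < 7/24$, almost every elliptic curve $E/\Q$ of positive rank has no non-torsion rational point of canonical height at most $c \log H(E)$. We give a short proof by counting binary quartic forms instead of Weierstrass equations. It needs no sieve on discriminants, no local heights and no exponential sums, and it applies to every $c < 3/8$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Some Diophantine inequalities which are very difficult for an individual elliptic curve become accessible once a set of curves of density zero may be discarded. This note concerns one of them, proposed by Lang \cite[Page 92]{Lan78}. We write $\Delta_{\min}(E)$ for the minimal discriminant of $E$ and $\hat{h}_E$ for its canonical height, normalized as in Subsection~\ref{Heights}.

\begin{conj}[Lang]
\label{Lang}
There is an absolute constant $c > 0$ such that
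\begin{equation*}
\hat{h}_E(P) > c \log |\Delta_{\min}(E)|
\end{equation*}
whenever $E$ is an elliptic curve over $\Q$ and $P \in E(\Q)$ has infinite order.
\end{conj}

Hindry and Silverman \cite{HS88} proved this inequality with a constant depending on the Szpiro ratio of $E$, and Fouvry, Nair and Tenenbaum \cite{FNT92} showed that this ratio is bounded for almost all curves. Le Boudec \cite{LB19} obtained a statistical result with a much larger constant. We adopt his notation.

Let $\cF$ be the set of curves
\begin{equation*}
E_{A,B} : y^2 = x^3 + Ax + B,
\end{equation*}
where $A, B \in \Z$, $4A^3 + 27B^2 \neq 0$, and no prime $p$ satisfies both $p^4 \mid A$ and $p^6 \mid B$. Every elliptic curve over $\Q$ is isomorphic to exactly one member of $\cF$. Put $H(E_{A,B}) = \max\{4|A|^3, 27B^2\}$. Let $\cF(X)$ consist of the $E \in \cF$ with $H(E) \leq X$, and let $\cF_{\geq 1}(X)$ consist of those among them which have positive rank. Lastly, let $\mu(E)$ be the least canonical height of a non-torsion point of $E(\Q)$, with $\mu(E) = \infty$ if there is no such point.

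\begin{theorem}
\label{Main}
For every fixed $c < 3/8$, we have
\begin{equation*}
\lim_{X \to \infty} \frac{\#\{E \in \cF_{\geq 1}(X) : \mu(E) > c \log H(E)\}}{\#\cF_{\geq 1}(X)} = 1.
\end{equation*}
\end{theorem}

The main theorem of \cite{LB19} is the same statement in the smaller range $c < 7/24$. Its proof bounds the number of exceptional curves in three stages. A sieve, which uses a result of Estermann \cite{Est31}, removes the curves whose discriminant is small or has a large square factor. On the remaining curves, the canonical height is compared sharply with the Weil height through Silverman's estimates for local heights \cite{Sil90}. The points of small Weil height are then counted with the help of the work of Baier and Browning on cubic congruences \cite{BB13}.

We use none of these tools. Suppose that $E \in \cF(X)$ and that $\mu(E) \leq \log T$. Projecting $E$ from its lowest non-torsion point gives an equation $s^2 = g(u,v)$, where $g$ is an integral binary quartic form. Unless a certain plane lattice is very skew, which seldom happens, the coefficients of $g$ are at most about $X^{1/6}$, and the point at infinity becomes a solution with $u$ and $v$ at most about $T^{1/2}$. The equation is linear in the five coefficients of $g$, so these forms are easy to count: there are at most about $X^{3/4} + X^{1/12}T^2$ of them, against $X^{5/6}$ curves in all. The only comparison of heights needed is a crude one, which follows from the duplication formula and holds for every curve. This is why the sieve disappears.

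The upper bound thus rests on textbook facts alone. For the denominator in Theorem~\ref{Main} we quote, exactly as in \cite{LB19}, the theorem of Bhargava and Skinner \cite{BS14} that rank one occurs with positive proportion.

Several of the ideas have earlier sources. Lemma~\ref{Difference} is an estimate of the kind given by Zimmer \cite{Zim76} for his modified Weil height, and is proved by Tate's telescoping argument. The quartic attached to a point is classical (see \cite[Chapter 25]{Mor69} and, for integral models obtained by projection, \cite[Section 3]{CFS10}). It was applied to the statistics of integral points in \cite{AH18} and \cite{BC24}. That points become smaller on reduced coverings is a basic principle of explicit descent (see \cite{FS12}). Counting equations by first fixing a solution is a familiar device (see \cite{PV04}), and our treatment of skew lattices is a rudimentary version of the count in the cusp made by Bhargava and Shankar \cite{BS15}.

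The closest method is that of Laga and Thorne \cite{LT24, LT25}, who treat Jacobians of odd hyperelliptic curves of any genus. They attach a lattice to a rational point by $2$-descent, show that a small point makes this lattice skew, and conclude with an equidistribution theorem. In genus one, their bound corresponds to $c < 1/6$. The larger range in Theorem~\ref{Main} comes from also counting the points whose lattice is not skew.

\section{Preliminaries}

Implied constants are absolute throughout this section. We let $X, T \geq 1$ and set
\begin{equation*}
M = X^{1/6},
\end{equation*}
so that $|A| \leq M^2$ and $|B| \leq M^3$ for $E_{A,B} \in \cF(X)$.

\subsection{On a weighted Weil height}
\label{Heights}

Let $E = E_{A,B} \in \cF(X)$ and let $P = (x,y) \in E(\Q)$. At a prime $p$ dividing the denominator of $x$ or $y$, the equation of $E$ forces $2v_p(y) = 3v_p(x)$. Hence $P = (w/q^2, r/q^3)$ with integers $w$, $r$ and $q \geq 1$ such that $\gcd(wr,q) = 1$ and
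\begin{equation}
\label{Weierstrass}
r^2 = w^3 + Awq^4 + Bq^6.
\end{equation}
We put $h_x(P) = \log \max\{|w|, q^2\}$ and
\begin{equation*}
\hat{h}_E(P) = \frac12 \lim_{n \to \infty} \frac{h_x(2^nP)}{4^n},
\end{equation*}
where $h_x$ vanishes at the point at infinity. Recall from \cite[Chapter VIII]{Sil09} that $\hat{h}_E(2P) = 4\hat{h}_E(P)$, that $\hat{h}_E$ is positive on non-torsion points, and that there are only finitely many rational points of bounded canonical height. We shall work with the weighted height
\begin{equation*}
N(P) = \max\{|w|, Mq^2\}.
\end{equation*}

\begin{lemma}
\label{Difference}
For every $E \in \cF(X)$ and every non-torsion $P \in E(\Q)$, we have
\begin{equation*}
N(P) \ll M^2 e^{2\hat{h}_E(P)}.
\end{equation*}
\end{lemma}

\begin{proof}
The duplication formula reads $x(2P) = F/G$, where
\begin{equation*}
F = w^4 - 2Aw^2q^4 - 8Bwq^6 + A^2q^8, \qquad G = 4q^2(w^3 + Awq^4 + Bq^6).
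\end{equation*}
Let $D = 4A^3 + 27B^2$, so that $0 < |D| \leq 2M^6$. Expanding gives the classical identity
\begin{equation}
\label{Resultant}
4q^2(3w^2 + 4Aq^4)F - (3w^3 - 5Awq^4 - 27Bq^6)G = 4Dq^{14}.
\end{equation}
Since $F \equiv w^4 \pmod q$ is coprime to $q$, it shows that $\gcd(F,G)$ divides $4D$. Thus
\begin{equation*}
N(2P) \geq \frac{\max\{|F|, M|G|\}}{4|D|}.
\end{equation*}
If $|w| \leq 3Mq^2$, then \eqref{Resultant} gives $|D|q^{14} \ll M^2q^6 \max\{|F|, M|G|\}$, so $N(2P) \gg q^8/M^2$. If $|w| > 3Mq^2$, then $F \geq (1 - 2/9 - 8/27)w^4$, so $N(2P) \gg w^4/M^6$. In both cases $N(2P) \gg N(P)^4/M^6$. Hence there is an absolute constant $\kappa > 0$ such that
\begin{equation*}
\frac{\kappa N(2P)}{M^2} \geq \left( \frac{\kappa N(P)}{M^2} \right)^4.
\end{equation*}
By induction, $\log(\kappa N(P)/M^2) \leq 4^{-n} \log(\kappa N(2^nP)/M^2)$ for all $n \geq 1$. The right-hand side tends to $2\hat{h}_E(P)$, because $0 \leq \log N - h_x \leq \log M$.
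\end{proof}

\subsection{Projecting an elliptic curve from its lowest point}

We call a form
\begin{equation*}
g(u,v) = a_0u^4 + a_1u^3v + a_2u^2v^2 + a_3uv^3 + a_4v^4
\end{equation*}
with integer coefficients a \emph{model} of $E$ if the curve $s^2 = g(u,1)$ is birational to $E$ over $\Q$. A birational map between elliptic curves, composed with a suitable translation, is an isomorphism of elliptic curves. So a given form is a model of at most one member of $\cF$.

\begin{lemma}
\label{Model}
Let $E \in \cF(X)$ satisfy $\mu(E) \leq \log T$. There exist $R \in \{1,2,4,8,\dots\}$ and a model $g$ of $E$ such that
\begin{enumerate}
\item[(i)] $a_0 \neq 0$, and $a_i \ll MR^{i-2}$ for $0 \leq i \leq 4$;
\item[(ii)] $g(u,v)$ is a square for some nonzero $(u,v) \in \Z^2$ with $u, v \ll (RT)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P = (w/q^2, r/q^3)$ be a point of canonical height $\mu(E)$. By minimality, $P \notin 2E(\Q)$. The primitive vector $\bp = (wq, r, q^3)$ is a zero of the cubic form
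\begin{equation*}
C(x,y,z) = x^3 + Axz^2 + Bz^3 - y^2z
\end{equation*}
defining $E$. For $\bx \in \R^3$ we can therefore write
\begin{equation}
\label{Quadratic}
C(t\bp + \bx) = C_1(\bx)t^2 + C_2(\bx)t + C_3(\bx),
\end{equation}
where $C_i$ is an integral form of degree $i$. Let $\Phi = C_2^2 - 4C_1C_3$. Translating $t$ does not change the discriminant of a quadratic polynomial, so $\Phi(\bx)$ depends only on $\bx$ modulo $\R\bp$.

\smallskip
\emph{Construction of the model.} Equip $\R^3$ with the Euclidean norm given by
\begin{equation*}
\|(x,y,z)\|^2 = x^2 + M^{-1}y^2 + M^2z^2,
\end{equation*}
for which $\Z^3$ has covolume $M^{1/2}$. Let $\pi$ be the orthogonal projection with kernel $\R\bp$. The plane lattice $\pi(\Z^3)$ has covolume $V = M^{1/2}/\|\bp\|$. By Lagrange--Gauss reduction, it has a basis $\pi(\be_1), \pi(\be_2)$, with $\be_1, \be_2 \in \Z^3$, whose lengths satisfy $\lambda_1 \leq \lambda_2$ and $\lambda_1\lambda_2 \leq 2V$. Let $R$ be the power of $2$ with $R \leq \lambda_2/\lambda_1 < 2R$. Then
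\begin{equation}
\label{Minima}
\lambda_1 \ll (V/R)^{1/2}, \qquad \lambda_2 \ll (VR)^{1/2}.
\end{equation}
We define
\begin{equation*}
g(u,v) = \Phi(u\be_1 + v\be_2).
\end{equation*}
Since $\bp, \be_1, \be_2$ is a basis of $\Q^3$, the vanishing of \eqref{Quadratic} at $\bx = u\be_1 + \be_2$ is an affine equation for $E$ in the variables $t$ and $u$. The coefficient of $t^2$ is a nonzero polynomial in $u$, because $E$ is smooth at $P$. The birational substitution $s = 2C_1(\bx)t + C_2(\bx)$ turns this equation into $s^2 = g(u,1)$. Hence $g$ is a model of $E$.

\smallskip
\emph{Proof of \textup{(i)}.} On the line spanned by $\bp$ and $\be_1$, we have
\begin{equation*}
C(t\bp + u\be_1) = u \left( C_1(\be_1)t^2 + C_2(\be_1)tu + C_3(\be_1)u^2 \right).
\end{equation*}
The quadratic factor is nonzero, as $E$ contains no line, and its discriminant is $a_0$. If $a_0$ were zero, this factor would have a rational double root. The line would then meet $E$ in $P, Q, Q$ for some $Q \in E(\Q)$, giving $P = -2Q$, which is excluded.

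In the orthonormal coordinates $x, M^{-1/2}y, Mz$, the coefficients of $C$ are at most $1$ in absolute value. So $C_i(\bx) \ll \|\bp\|^{3-i}\|\bx\|^i$, and
\begin{equation*}
\Phi(\bx) = \Phi(\pi(\bx)) \ll \|\bp\|^2 \|\pi(\bx)\|^4.
\end{equation*}
By \eqref{Minima}, we get $g(R^{1/2}u, R^{-1/2}v) \ll \|\bp\|^2V^2 = M$ for all $(u,v) \in [-1,1]^2$. All norms on the space of real binary quartic forms are equivalent, so the coefficients $a_iR^{2-i}$ of this last form are $O(M)$.

\smallskip
\emph{Proof of \textup{(ii)}.} We represent the point at infinity by $\bo = (0, 1/q, 0)$. We have
\begin{equation*}
C(t\bp + \bo) = -2rq^2t^2 - qt,
\end{equation*}
so $\Phi(\bo) = q^2$. If $k$ is an integer with $kr \equiv 1 \pmod q$, then $\bo - (k/q)\bp \in \Z^3$. Hence $\pi(\bo) = u\pi(\be_1) + v\pi(\be_2)$ for some $(u,v) \in \Z^2$, and $g(u,v) = q^2$. In particular $(u,v) \neq (0,0)$.

It remains to bound $u$ and $v$. Write $N = N(P)$. The parallelogram spanned by $\bo$ and $\bp$ has the same area as the rectangle spanned by $\bo$ and $(wq, 0, q^3)$, that is,
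\begin{equation*}
\|\pi(\bo)\| \, \|\bp\| = M^{-1/2}(w^2 + M^2q^4)^{1/2}.
\end{equation*}
Thus $\|\pi(\bo)\| \ll NV/M$. Next, \eqref{Weierstrass} shows that
\begin{equation*}
N^3 \leq r^2 + M^2|w|q^4 + M^3q^6 \leq 2(r^2 + Mw^2q^2 + M^3q^6) = 2M\|\bp\|^2,
\end{equation*}
so $V \ll M/N^{3/2}$. Cramer's rule, \eqref{Minima} and Lemma~\ref{Difference} now give
\begin{equation*}
\max\{u^2, v^2\} \leq \frac{\|\pi(\bo)\|^2\lambda_2^2}{V^2} \ll \frac{N^2VR}{M^2} \ll \frac{RN^{1/2}}{M} \ll RT. \qedhere
\end{equation*}
\end{proof}

\subsection{On the number of quartic forms taking a square value}

\begin{lemma}
\label{Squares}
Let $U, W \geq 1$. The number of integral binary quartic forms with all $|a_i| \leq W$ which take a square value at some nonzero $(u,v) \in \Z^2$ with $|u|, |v| \leq U$ is
\begin{equation*}
\ll W^{9/2}\log(2U) + W^{1/2}U^4.
\end{equation*}
\end{lemma}

\begin{proof}
The value remains a square when $(u,v)$ is divided by $\pm\gcd(u,v)$. By symmetry, and at the cost of a factor $2$, we may thus assume that $\gcd(u,v) = 1$ and $|u| \leq v$. Consider the equation
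\begin{equation*}
a_0u^4 + a_1u^3v + a_2u^2v^2 + a_3uv^3 + a_4v^4 = s^2.
\end{equation*}
For given $v$, there are $O(v)$ choices for $u$ and $O(W^{1/2}v^2)$ choices for $s$. Fix them. For $0 \leq i \leq 3$, once the $a_j$ with $j < i$ are chosen, the equation read modulo $v^{i+1}$ determines $a_i$ modulo $v$. Finally, it determines $a_4$. The number of forms is therefore
\begin{equation*}
\ll \sum_{1 \leq v \leq U} W^{1/2}v^3 \left( \frac{W}{v} + 1 \right)^4 \ll W^{9/2}\log(2U) + W^{1/2}U^4. \qedhere
\end{equation*}
\end{proof}

\subsection{On the number of elliptic curves with a low non-torsion point}

Let $\cN(X,T)$ be the number of $E \in \cF(X)$ with $\mu(E) \leq \log T$.

\begin{lemma}
\label{Key}
For all $X, T, S \geq 1$, we have
\begin{equation*}
\cN(X,T) \ll \frac{X^{5/6}}{S} + S^9 \left( X^{3/4}\log(2ST) + X^{1/12}T^2 \right).
\end{equation*}
\end{lemma}

\begin{proof}
For each curve counted, choose $R$ and $g$ as in Lemma~\ref{Model}, and let $\cN_R$ be the number of curves with a given value of $R$. We bound $\cN_R$ in two ways.

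First, Lemma~\ref{Squares} applies with $W \ll MR^2$ and $U \ll (RT)^{1/2}$, and yields
\begin{equation}
\label{Round}
\cN_R \ll R^9M^{9/2}\log(2RT) + R^3M^{1/2}T^2.
\end{equation}

Second, for $k = 1, \dots, R$, the forms $g(u + kv, v)$ are models of the same curve as $g$. They are distinct, since their first two coefficients are $a_0 \neq 0$ and $a_1 + 4ka_0$. Their coefficients of index $j$ satisfy
\begin{equation*}
\left| \sum_{i=0}^{j} \binom{4-i}{j-i} a_i k^{j-i} \right| \leq KMR^{j-2} \qquad (0 \leq j \leq 4),
\end{equation*}
for an absolute constant $K$. If $\cN_R \neq 0$, the case $j = 0$ shows that $KMR^{-2} \geq 1$, so at most $\prod_{j=0}^{4} (3KMR^{j-2}) \ll M^5$ integral forms obey these five bounds. Each curve accounts for $R$ of them, and different curves have different models. Hence
\begin{equation}
\label{Skew}
\cN_R \ll \frac{M^5}{R}.
\end{equation}

The lemma follows on summing over the powers of $2$, using \eqref{Round} for $R \leq S$ and \eqref{Skew} for $R > S$.
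\end{proof}

\subsection{On the proportion of elliptic curves of positive rank}

We quote the following result \cite[Theorem 1]{BS14}.

\begin{theo}[Bhargava--Skinner]
We have
\begin{equation*}
\liminf_{X \to \infty} \frac{\#\{E \in \cF(X) : \operatorname{rank} E(\Q) = 1\}}{\#\cF(X)} > 0.
\end{equation*}
\end{theo}

The curve $E_{A,B}$ lies in $\cF$ whenever $A$ is positive and squarefree. So for large $X$ we have $\#\cF(X) \gg X^{5/6}$, and consequently
\begin{equation}
\label{Lower}
\#\cF_{\geq 1}(X) \gg X^{5/6}.
\end{equation}

\section{Proof of Theorem \ref{Main}}

Increasing $c$ only strengthens the assertion, so we may write $c = 3/8 - \vartheta$ with $0 < \vartheta \leq 1/24$. Every $E \in \cF_{\geq 1}(X)$ with $\mu(E) \leq c \log H(E)$ is counted by $\cN(X, X^c)$. We apply Lemma~\ref{Key} with $T = X^c$ and $S = X^{\vartheta/6}$. Since $X^{3/4} \leq X^{1/12}T^2 = X^{5/6 - 2\vartheta}$, we obtain
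\begin{equation*}
\cN(X, X^c) \ll X^{5/6 - \vartheta/6} + X^{5/6 - \vartheta/2}\log(2X) \ll_{\vartheta} X^{5/6 - \vartheta/6}.
\end{equation*}
Together with \eqref{Lower}, this gives
\begin{equation*}
\frac{\#\{E \in \cF_{\geq 1}(X) : \mu(E) \leq c \log H(E)\}}{\#\cF_{\geq 1}(X)} \ll_{\vartheta} X^{-\vartheta/6}
\end{equation*}
for large $X$, and Theorem~\ref{Main} follows. \qed

\end{document}
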